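\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Mass of Coordinate Cubes via the Gauss--Bonnet Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Miao's two formulae for the mass of an
asymptotically flat $3$-manifold in terms of a large coordinate cube.
We fill the cube with an almost Euclidean metric and apply the
Gauss--Bonnet theorem to its coordinate slices. The proof also
identifies the error term. It is the scalar curvature integral outside
the cube, divided by $16\pi$, plus $O(L^{1-2\tau})$. An example shows
that the first part cannot be omitted.
\end{abstract}

\maketitle

\section{Motivation and statement of the formulae}

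In \cite{Miao20}, Miao found two ways to read off the mass of an
asymptotically flat $3$-manifold from the boundary of a large coordinate
cube. One uses the mean curvature and the dihedral angles, the boundary
data in Gromov's polyhedral comparison theory \cite{Gromov14}. The other
uses the angle defects of the squares cut out by coordinate planes. It was
motivated by the level set method of Stern \cite{Stern22} and of Bray,
Kazaras, Khuri and Stern \cite{BKKS22}.

Miao's proof expands each curvature and angle in the metric coefficients,
integrates by parts on the faces, and matches the resulting terms along the
edges. Miao and Piubello \cite{MP22} extended the first formula to general
polyhedra in all dimensions by the same scheme, starting from the
linearization of the mean curvature. See \cite{Miao21} for a survey.

In this note we work inside the cube. For a metric close to the Euclidean
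one, the scalar curvature $R$ and the Gauss curvatures $K^{(k)}$ of the
coordinate planes $\{x^k=\mathrm{const}\}$ satisfy
\begin{equation}\label{eq-idea}
\tfrac12 R=K^{(1)}+K^{(2)}+K^{(3)}+\text{quadratic error}.
\end{equation}
The integral of the left side gives the mass, and by the Gauss--Bonnet
theorem the integral of the right side gives the angle defects. Thus no
boundary quantity has to be expanded in the metric coefficients, and there
is no integration by parts on the faces.

Throughout, $(M^3,g)$ is asymptotically flat with falloff rate
$\tau>\frac12$. This means that $R$ is integrable, and that the complement
of a compact set is identified with the exterior of a ball in $\R^3$, where
\begin{equation}\label{eq-decay}
\p^p(g_{ij}-\delta_{ij})=O(|x|^{-\tau-p}),\qquad p=0,1,2.
\end{equation}
For a closed surface $S$ in this region, with Euclidean outward normal
$\nu_0$ and Euclidean area measure $d\sigma_0$, put
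\[
\m(S)=\frac1{16\pi}\int_S\sum_{i,j}(g_{ij,j}-g_{jj,i})\,\nu_0^i\,d\sigma_0 .
\]
The mass is $\m(g)=\lim_{r\to\infty}\m(\{|x|=r\})$.

Let $Q_L=[-L,L]^3$ with $L$ large, and let $\mathcal E_L$ be the union of
its edges. The following quantities are taken with respect to $g$. On a
face, $\nu$ is the outward unit normal and $H$ is the mean curvature. On an
edge, $\theta$ is the angle between the normals of the two faces that meet
there. For $|t|<L$, the curve $C^{(k)}_t=\p Q_L\cap\{x^k=t\}$ has geodesic
curvature $\kappa^{(k)}$ in the surface $\{x^k=t\}$, and its four turning
angles add up to $\beta^{\la k\ra}_t$. Signs are such that Euclidean spheres
and circles have positive curvature. Finally, set
\[
T(L)=\frac1{16\pi}\int_{\R^3\setminus Q_L}R\,dV .
\]

\medskip

\noindent{\bf Miao's Mass Formulae.}
{\it Let $(M^3,g)$ be as above. As $L\to\infty$,
\begin{equation}\label{eq-faces}
\m(g)=-\frac1{8\pi}\int_{\p Q_L}H\,d\sigma
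+\frac1{8\pi}\int_{\mathcal E_L}\Big(\frac\pi2-\theta\Big)\,ds
+T(L)+O(L^{1-2\tau})
\end{equation}
and
\begin{equation}\label{eq-slices}
\m(g)=\frac1{8\pi}\sum_{k=1}^3\int_{-L}^L
\Big(2\pi-\beta^{\la k\ra}_t-\int_{C^{(k)}_t}\kappa^{(k)}\,ds\Big)\,dt
+T(L)+O(L^{1-2\tau}).
\end{equation}
Both formulae hold without the term $T(L)$ if $\m(g)$ is replaced by
$\m(\p Q_L)$.}

\medskip

\begin{remark}\label{rem-error}
Since $R$ is integrable, $T(L)\to0$. So the total error is always $o(1)$,
which is how the formulae are stated in \cite[Theorems 3.1 and 3.2]{Miao21}.
In the arXiv version of \cite{Miao20} they are stated with error
$O(L^{1-2\tau})$ and no term $T(L)$. By \eqref{eq-faces} and
\eqref{eq-slices}, that statement holds if and only if
$T(L)=O(L^{1-2\tau})$, for instance when $R=O(|x|^{-2\tau-2})$. We therefore
obtain it for every metric for which it is true. Section \ref{sec-error}
gives a metric for which it fails.
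\end{remark}

\begin{remark}
The cut-off that opens the proof, and its use in Step 1, follow Herzlich's
proof \cite{Herzlich16} of the Ricci tensor formula for the mass.
Integrating the Gauss--Bonnet formula over level sets is the mechanism of
\cite{Stern22,BKKS22}. Miao recognized the integrand of \eqref{eq-slices} as
a Gauss--Bonnet boundary term, and used this to draw consequences from the
formula. The comparisons \eqref{eq-H} and \eqref{eq-angle} below also appear
in \cite{Miao20}, where they come from the coordinate expansions. Our
contribution is to derive the formulae from \eqref{eq-idea}.
\end{remark}

\begin{remark}
The proof of \eqref{eq-slices} uses only that the cube contains
$\{|x|\le L\}$ and that its slices are discs with piecewise smooth boundary.
It applies unchanged to any convex polyhedron or smooth convex body
containing $\{|x|\le L\}$. One lets $t$ range over the planes that meet the
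interior of the body, and takes $T(L)$ over its exterior. The constant in
$O(L^{1-2\tau})$ does not depend on the body.
\end{remark}

\section{Calculation inside the cube}

Fix a smooth function $\chi:\R^3\to[0,1]$ that is $0$ for $|x|\le\frac14$ and
$1$ for $|x|\ge\frac12$. For large $L$,
\[
\delta+\chi(x/L)\,(g-\delta)
\]
is a metric on all of $\R^3$. It equals $g$ for $|x|\ge L/2$, so no term in
the theorem changes if we use it in place of $g$. We do so, and call it $g$
again. By \eqref{eq-decay} and the product rule,
\begin{equation}\label{eq-global}
\p^p(g_{ij}-\delta_{ij})=O(\rho^{-\tau-p})\ \text{ on }\R^3,
\qquad \rho=L+|x|,\quad p=0,1,2 .
\end{equation}
Here and below the implied constants are independent of $L$. In particular,
the curvature tensor is $O(\rho^{-\tau-2})$. The Christoffel symbols are
$O(\rho^{-\tau-1})$, and hence so are the second fundamental forms of
coordinate planes and the curvature vectors of coordinate lines.

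We write $a\approx b$ if $a-b=O(L^{1-2\tau})$. Since $\tau>\frac12$,
\begin{equation}\label{eq-small}
\int_{\R^3}\rho^{-2\tau-2}\,dx
=L^{1-2\tau}\int_{\R^3}(1+|y|)^{-2\tau-2}\,dy\approx0 .
\end{equation}

\medskip

\noindent{\bf Step 1. From mass to scalar curvature.}
The usual coordinate expression
$R=g^{ij}(\p_k\Gamma^k_{ij}-\p_j\Gamma^k_{ik})+O(|\Gamma|^2)$ and
\eqref{eq-global} give
\[
R\sqrt{\det g}=\sum_{i,j}\p_i(g_{ij,j}-g_{jj,i})+O(\rho^{-2\tau-2}).
\]
This is the standard expansion behind the definition of mass
\cite[Section 4]{Bartnik86}. Integrate it over $\{|x|\le r\}$ and let
$r\to\infty$. By the divergence theorem and \eqref{eq-small},
$16\pi\,\m(g)\approx\int_{\R^3}R\,dV$. Integrating it over $Q_L$ as well, we
obtain
\begin{equation}\label{eq-bulk}
\m(g)-T(L)\approx\frac1{16\pi}\int_{Q_L}R\,dV\approx\m(\p Q_L).
\end{equation}

\medskip

\noindent{\bf Step 2. From scalar curvature to slices.}
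Let $\{i,j,k\}=\{1,2,3\}$. By the Gauss equation, $K^{(k)}$ is the sectional
curvature $R_{ijji}/(g_{ii}g_{jj}-g_{ij}^2)$ plus the product of the two
principal curvatures of the plane $\{x^k=\mathrm{const}\}$. Hence
$K^{(k)}=R_{ijji}+O(\rho^{-2\tau-2})$. Tracing the curvature tensor gives
$R=2\sum_{i<j}R_{ijji}+O(\rho^{-2\tau-2})$. So we have the precise form of
\eqref{eq-idea}:
\[
\tfrac12R=K^{(1)}+K^{(2)}+K^{(3)}+O(\rho^{-2\tau-2}).
\]
The area measures of the slices $\Sigma^{(k)}_t=Q_L\cap\{x^k=t\}$ satisfy
$dV=(1+O(\rho^{-\tau}))\,d\sigma\,dt$, and $K^{(k)}=O(\rho^{-\tau-2})$. Each
slice is a disc bounded by $C^{(k)}_t$. Therefore \eqref{eq-small} and the
Gauss--Bonnet theorem give
\[
\begin{split}
\frac12\int_{Q_L}R\,dV
&\approx\sum_{k=1}^3\int_{-L}^L\int_{\Sigma^{(k)}_t}K^{(k)}\,d\sigma\,dt\\
&=\sum_{k=1}^3\int_{-L}^L
\Big(2\pi-\beta^{\la k\ra}_t-\int_{C^{(k)}_t}\kappa^{(k)}\,ds\Big)\,dt .
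\end{split}
\]
Together with \eqref{eq-bulk}, this proves \eqref{eq-slices}.

\medskip

\noindent{\bf Step 3. From slices to faces and edges.}
Along a side of $C^{(k)}_t$, let $n$ be the outward unit conormal of
$\Sigma^{(k)}_t$, and let $N=\nabla x^k/|\nabla x^k|$. These two vectors form
an orthonormal basis of the normal plane of the side, which contains $\nu$.
In the Euclidean metric $\nu=n$, so by \eqref{eq-global},
\begin{equation}\label{eq-tilt}
\nu=(\cos\varphi)\,n+(\sin\varphi)\,N,\qquad\varphi=O(L^{-\tau}).
\end{equation}

Consider a face tangent to $\p_j$ and $\p_k$, with second fundamental form
$A$, and put $e_j=\p_j/|\p_j|$ and $e_k=\p_k/|\p_k|$. The side of
$C^{(k)}_t$ in this face is tangent to $e_j$. By \eqref{eq-tilt},
\[
A(e_j,e_j)=-\la\nabla_{e_j}e_j,\nu\ra
\quad\text{and}\quad
\kappa^{(k)}=-\la\nabla_{e_j}e_j,n\ra
\]
differ by $O(L^{-2\tau-1})$. The same holds with $j$ and $k$ exchanged. Since
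$\la e_j,e_k\ra=O(L^{-\tau})$ and $A=O(L^{-\tau-1})$, the trace of $A$ is
\begin{equation}\label{eq-H}
H=\kappa^{(j)}+\kappa^{(k)}+O(L^{-2\tau-1}).
\end{equation}

At a vertex of $C^{(k)}_t$, use primes for the second of the two sides. The
turning angle $\beta$ is the angle between $n$ and $n'$, so \eqref{eq-tilt}
gives
\[
\cos\theta=\la\nu,\nu'\ra
=\cos\varphi\cos\varphi'\cos\beta+\sin\varphi\sin\varphi'
=\cos\beta+O(L^{-2\tau}).
\]
Both $\theta$ and $\beta$ are $\frac\pi2+O(L^{-\tau})$, and hence
\begin{equation}\label{eq-angle}
\theta=\beta+O(L^{-2\tau}).
\end{equation}

Now integrate \eqref{eq-H} over the faces, whose area is $O(L^2)$, and
\eqref{eq-angle} over the edges, whose length is $O(L)$. As $t$ varies, the
sides of $C^{(k)}_t$ sweep out the four faces tangent to $\p_k$, and its
vertices sweep out the four edges tangent to $\p_k$. Up to factors
$1+O(L^{-\tau})$, we have $d\sigma=ds\,dt$ on these faces and $ds=dt$ on
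these edges. The factors contribute $O(L^{1-2\tau})$, because
$\kappa^{(k)}=O(L^{-\tau-1})$ and $\frac\pi2-\beta=O(L^{-\tau})$. Thus
\begin{align*}
\int_{\p Q_L}H\,d\sigma
&\approx\sum_{k=1}^3\int_{-L}^L\int_{C^{(k)}_t}\kappa^{(k)}\,ds\,dt,\\
\int_{\mathcal E_L}\Big(\frac\pi2-\theta\Big)\,ds
&\approx\sum_{k=1}^3\int_{-L}^L\big(2\pi-\beta^{\la k\ra}_t\big)\,dt .
\end{align*}
So \eqref{eq-faces} follows from \eqref{eq-slices}. The assertion about
$\m(\p Q_L)$ follows from \eqref{eq-bulk}. \qed

\section{Relation to the error term in
\texorpdfstring{\cite{Miao20}}{Miao's paper}}\label{sec-error}

The calculation in \cite[Section 2]{Miao20} shows that the two geometric
expressions equal $\m(\p Q_L)+O(L^{1-2\tau})$, which is the last assertion of
the theorem above. It then passes to the mass through the limit
$\m(\p Q_L)\to\m(g)$. By \eqref{eq-bulk}, this passage costs $T(L)$, and
integrability of $R$ does not force $T(L)=O(L^{1-2\tau})$.

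For an example, write $r=|x|$ and let $g=u^4\delta$ on $\R^3$, where $u$ is
smooth and positive, and
\[
u=1+r^{-1}-r^{-3/2}\qquad\text{for }r\ge1 .
\]
Then \eqref{eq-decay} holds with $\tau=1$. For $r\ge1$ we have $u\ge1$ and
$R=-8u^{-5}\Delta_\delta u=6u^{-5}r^{-7/2}$, so $R$ is integrable. Since
$dV=u^6\,dx$,
\[
T(L)\ge\frac1{16\pi}\int_{\{r\ge2L\}}6\,r^{-7/2}\,dx=\frac3{\sqrt{2L}} ,
\]
whereas $L^{1-2\tau}=L^{-1}$. For this metric, \eqref{eq-faces} and
\eqref{eq-slices} are both false if $T(L)$ is omitted.

\end{document}
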